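# Representability by binary relations: the decidable signatures and the finite representation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether a finite algebra is isomorphic to an algebra of binary relations when the operations are composition together with any one of union, converse, domain, range or antidomain. The same holds for ordered monoids, and for semigroups with domain and range under ordinary or demonic composition. Combined with earlier work, our results determine, for every signature built from composition and eleven other standard symbols, whether representability is decidable and whether the finite representation property holds. In particular, they refute the conjectured characterisation of that property.

## 1. Introduction

Left restriction semigroups are exactly the semigroups of partial functions with domain. They are also exactly the algebras of binary relations under domain and *demonic composition*
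$$r\circledast s=\{(x,z)\in rs: xr\subseteq\operatorname{dom}s\};$$
see [13, 20]. Under ordinary composition, domain and range, the binary relations on a set form an Ehresmann semigroup. A basic question is which such algebras of relations have an abstract description that can be checked on finite algebras. We show that very few do.

Let
$$\Omega=\{\,;\,,\ +,\ \cdot,\ -,\ \le,\ {}^\smile,\ 0,\ 1,\ 1',\ D,\ R,\ A\,\}.$$
On a base set $X$, the first nine symbols denote composition, union, intersection, complement in $X^2$, inclusion, converse, $\emptyset$, $X^2$ and the identity. The relations $D(r)$, $R(r)$ and $A(r)$ are the identity on $\operatorname{dom}r$, on $\operatorname{ran}r$ and on $X\setminus\operatorname{dom}r$. We write composition as juxtaposition, from left to right. The image and preimage of a set $U$ are $Ur$ and $rU$.

A *signature* is a set $\tau\subseteq\Omega$ containing composition. A $\tau$-structure is *representable* if it is isomorphic to a $\tau$-algebra of relations, and *finitely representable* if the base can be chosen finite. In both decision problems the input is a finite structure.

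A signature has the *finite representation property* (FRP) if every finite representable structure is finitely representable. Representability of a given finite structure is the satisfiability of a first-order sentence, so the FRP implies that it is decidable.

### Previous results

Representability was known to be undecidable for:

- relation algebras (Hirsch and Hodkinson [8]);
- their subsignatures containing $\{;,\cdot,{}^\smile\}$, and lattice-ordered monoids (Hirsch and Jackson [9]);
- all signatures containing complement but not converse (Hirsch, Jackson and Šemrl [10]).

Neuzerling [15] proved that finite representability of lattice-ordered semigroups is undecidable. All these signatures contain intersection or complement. Outside $\Omega$, the paper [10] also treats composition with the two operations $rr^\smile$ and $r^\smile r$.

On the positive side, the FRP holds for semigroups, monoids and ordered semigroups [21]. It also holds for ordered domain algebras and those of their reducts that retain composition, converse and domain [4, 12, 18]. The signature $\{;,\cdot\}$ is finitely axiomatisable [3], also with the constants $0$ and $1$ ([2]; see [10, §1]). It lacks the FRP, as does every signature containing it [14, 15].

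Finite axiomatisability is known to fail for $\{;,+\}$ [1], for $\{;,1',\le\}$ [7], for $\{;,D\}$ and $\{;,D,R\}$ [11], and for $\{\circledast,D,R\}$ [18]. The FRP for the last three is listed as open in [18]. The study of $\{;,{}^\smile\}$ goes back to Schein [17]. Šemrl [19, §3] conjectured that a reduct of relation algebra with composition has the FRP if and only if it contains neither intersection nor complement.

### New results

Consider four families of signatures.

- **(a)** $\tau\subseteq\{;,\le,0,1\}$.
- **(b)** $\tau\subseteq\{;,1',0,1\}$.
- **(c)** $\tau\subseteq\{;,{}^\smile,D,R,\le,0,1,1'\}$, and $\tau$ contains ${}^\smile$ and at least one of $D,R$.
- **(d)** $\{;,\cdot\}\subseteq\tau\subseteq\{;,\cdot,\le,0,1\}$.

**Theorem 1.** *Let $\tau$ be a signature.*

1. *If $\tau$ is in none of (a)–(d), then representability is undecidable.*
2. *$\tau$ has the FRP if and only if it is in (a), (b) or (c).*
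3. *If $\tau$ contains neither $\cdot$ nor $-$, then finite representability is decidable if and only if $\tau$ is in (a), (b) or (c).*

With the known results on (d), this shows that representability is decidable exactly for (a)–(d). The new undecidable cases include
$$\{;,+\},\quad\{;,{}^\smile\},\quad\{;,D\},\quad\{;,A\},\quad\{;,D,R\},\quad\{;,1',\le\},\quad\{;,1',\cdot\}.$$
Each of the first two refutes the conjecture in [19]. The theorem also covers finite Kleene algebras, since there $r^*=(1'+r)^n$ for large $n$.

**Theorem 2.** *For each of $\{;,D,R\}$ and $\{\circledast,D,R\}$, representability and finite representability are undecidable, and the FRP fails. This holds even for finite categories with a zero adjoined, which are two-sided restriction semigroups.*

We do not settle the decidability of finite representability in every signature with intersection or complement, in particular for relation algebras.

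As in [9, 10], we reduce from embedding problems for partial groups, which go back to Evans [5]. Those papers force certain elements to be represented by injective functions. In weak signatures this is either inexpressible or makes the generated algebra infinite. We use two different constructions. The first makes short products compute in a group while all long products become universal. The second splits the group computation between two acyclic systems, joined by converses that the signature can enforce but cannot form. It was suggested by Sapir's work on amalgams of finite semigroups [16].

## 2. The reduction

An *instance* consists of a finite set $\Sigma$, elements $e,d\in\Sigma$, and a set $T\subseteq\Sigma^3$. For each $a\in\Sigma$, we require $T$ to contain $(e,a,a)$ and $(a,e,a)$, and to contain $(a,a',e)$ and $(a',a,e)$ for some $a'$.

A *solution* in a semigroup is a family $(g_a)_{a\in\Sigma}$ with
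$$g_ag_b=g_c\quad\text{for }(a,b,c)\in T,\qquad g_d\ne g_e.$$
Its members generate a group $G$ with identity $\varepsilon=g_e$. We write $\Gamma=\{g_a:a\in\Sigma\}$, and $\Gamma^m$ for the set of products of $m$ members of $\Gamma$.

Given a finite group presentation and a word $w$, introduce symbols for the generators, the prefixes of $w$ and of the relators, and their inverses. This gives an instance that has a solution exactly when $w$ is nontrivial in the group. It has a solution in a finite semigroup exactly when $w$ is nontrivial in some finite quotient. The first question is undecidable by the Novikov–Boone theorem, and the second by Slobodskoi's theorem [22].

Say that $\tau$ *encodes groups* if from each instance one can compute a first-order $\tau$-sentence $\Phi$ and an integer $N$ with the following properties.

- **Soundness.** If a $\tau$-algebra of relations on a set $Y$ satisfies $\Phi$, then the instance has a solution, in a finite semigroup if $Y$ is finite.
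- **Realisation.** If the instance has a solution generating a group $G$, then some $\tau$-algebra of relations with at most $N$ elements satisfies $\Phi$.

The encoding is *finitary* if the realising algebra has a finite base whenever $G$ is finite.

**Lemma 3.** *If $\tau$ encodes groups, representability is undecidable. If the encoding is finitary, finite representability is also undecidable.*

*Proof.* List the models of $\Phi$ of size at most $N$. The instance has a solution exactly when one of them is representable. For a finitary encoding, it has a finite solution exactly when one of them is finitely representable. ∎

Each $\Phi$ below asserts that a finite system of conditions can be satisfied. Each finiteness argument gives a bound $N$ computable from $|\Sigma|$.

## 3. Union, antidomain and converse

Given a solution, put $O=\{o_1,o_2\}$ and $X=G\sqcup O$. Define
$$J=(G\times\{o_1\})\cup\{(o_1,o_1),(o_1,o_2),(o_2,o_2)\}\cup(\{o_2\}\times G),$$
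$$K=X^2\setminus(G\times G).$$
For $F\subseteq G$, let $[F]=\{(x,xg):x\in G,\ g\in F\}$. A $J$-path needs three steps to leave $G$ and return. Direct calculation gives
$$([F]\cup J)([F']\cup J)=[FF']\cup K,\qquad J^2=K,\qquad JK=KJ=X^2.\tag{1}$$
Both realisations in this section use
$$x_a=[\{g_a\}]\cup J.\tag{2}$$

### 3.1 Union and antidomain

The following lemma lets us add operations without losing finiteness.

**Lemma 4.** *Let $S$ be a finite set of relations on $W$, closed under composition and union. Then $S$ embeds, for these operations, in an algebra $\widetilde S$ of at most $2^{2|S|+2}$ relations that is closed under all operations of $\Omega\setminus\{-,\cdot\}$. Every nonempty member of $\widetilde S$ is total and surjective, and its base is finite if $W$ is.*

*If $S$ is closed under intersection, then, allowing an infinite base, we can also arrange that $\widetilde S$ is closed under intersection and that the embedding preserves it.*

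*Proof.* Let $W'=W\sqcup\{\bot,\top\}$ and
$$r'=r\cup(\{\bot\}\times W')\cup(W'\times\{\top\}).$$
The map $r\mapsto r'$ is injective and preserves composition, union and intersection. Each $r'$ is total and surjective. Both $r'(s')^\smile$ and $(r')^\smile s'$ are universal.

Let $(L,\lhd)$ be a single reflexive point for the first assertion, and $(\mathbb Q,<)$ for the second. In either case $\lhd$ is idempotent, and its two products with its converse are universal. Let $\tilde r$ be the product relation of $r'$ and $\lhd$ on $W'\times L$. Then $r\mapsto\tilde r$ has all the properties listed in the previous paragraph.

Hence the set
$$B=\{\tilde r,\tilde r^\smile:r\in S\}\cup\{1',1\}$$
is closed under composition and converse, and consists of total surjective relations. For the second assertion, $B\cup\{\emptyset\}$ is also closed under intersection, because $\tilde r\cap\tilde s^\smile=\tilde r\cap1'=\emptyset$. Let $\widetilde S$ consist of all unions of subsets of $B$. On it, $D$, $R$ and $A$ take only the values $\emptyset$ and $1'$. ∎

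**Proposition 5.** *If $-\notin\tau$ and $\tau$ contains $+$ or $A$, then $\tau$ encodes groups. The encoding is finitary if $\cdot\notin\tau$.*

*Proof.* Suppose first that $+\in\tau$. Take unknowns $n,k,u,u',v,v'$ and $x_a$ for $a\in\Sigma$. If $\cdot\notin\tau$, take two further unknowns $p,q$. Impose:

- **(U1)** $ns=sn=n$ and $n+s=s$, for every unknown $s$.
- **(U2)** $x_ax_b=x_c+k$ for $(a,b,c)\in T$, and $ukv=n$.
- **(U3)** $ux_a=u+u'$ and $x_av=v+v'$ for all $a$, and $u'(v+v')=(u+u')v'=n$.
- **(U4)** If $\cdot\notin\tau$: $\ p+u=u$, $\ q+v=v$, and $px_dq=n\ne px_eq$.
- **(U4′)** If $\cdot\in\tau$: $\ (x_d\cdot x_e)+k=k$, and $ux_ev\ne n$.

*Soundness.* Suppose that relations on $Y$ satisfy the system. We first arrange that $n=\emptyset$. Let $t$ be $px_eq$ or $ux_ev$, as appropriate. By (U1), $n=nnn\subseteq t$, so there is $(y_0,y_1)\in t\setminus n$.

Let $\rho$ be the reflexive transitive closure of the union of the unknowns, and let $Y'=y_0\rho\cap\rho y_1$. Since $\rho n\rho=n$, no pair of points of $Y'$ lies in $n$. A $\rho$-path with both ends in $Y'$ stays in $Y'$. So restriction to $Y'$ preserves all the equations and keeps $t$ nonempty. We may therefore assume $n=\emptyset$.

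Put $P=\operatorname{ran}u\cap\operatorname{dom}v$. By (U3),
$$\operatorname{ran}(u+u')\cap\operatorname{dom}(v+v')\subseteq P.\tag{3}$$
Consequently, if $y\,x_a\,y'\,x_b\,y''$ with $y,y''\in P$, then $y'\in P$. Also $k\cap P^2=\emptyset$, by (U2). Thus the relations $h_a=x_a\cap P^2$ satisfy $h_ah_b=h_c$ for $(a,b,c)\in T$.

Let $(y,y')\in x_e$ be the middle edge of a path witnessing $t\neq\emptyset$. Then $y\in\operatorname{ran}u$ and $y'\in\operatorname{dom}v$. By (U3) and (3), both points lie in $P$. The pair is not in $x_d$: under (U4) because $px_dq=\emptyset$, and under (U4′) because $x_d\cap x_e\subseteq k$. So $(h_a)$ is a solution in the semigroup of relations on $P$.

*Realisation.* On $X\sqcup\{\sigma,\omega\}$, take (2), $n=\emptyset$, $k=K$, and
$$u=\{\sigma\}\times G,\qquad u'=\{(\sigma,o_1)\},\qquad p=\{(\sigma,\varepsilon)\},$$
$$v=G\times\{\omega\},\qquad v'=\{(o_2,\omega)\},\qquad q=\{(\varepsilon,\omega)\}.$$
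The conditions follow from (1) and $g_d\neq\varepsilon$. Also by (1), the finite set
$$\mathcal H=\{\emptyset,X^2\}\cup\{[F]\cup J:F\subseteq\Gamma\}\cup\{[F]\cup K:F\subseteq\Gamma^2\}$$
is closed under composition, union and intersection.

Suppose $\cdot\notin\tau$. A product of members of $\mathcal H\cup\{u,u',p,v,v',q\}$ lies in $\mathcal H$, or equals $\{(\sigma,\omega)\}$, or is one of the six named relations multiplied by at most one member of $\mathcal H$. Let $S$ be the set of unions of these finitely many products. It is closed under composition and union.

Suppose $\cdot\in\tau$, so that $p,q$ are not needed. Call $G$, $\{o_1\}$ and $\{o_2\}$ *blocks*. Let $S$ consist of the relations
$$h\cup(\{\sigma\}\times U)\cup(V\times\{\omega\})\cup r,$$
where $h\in\mathcal H$, $r\subseteq\{(\sigma,\omega)\}$, and $U,V$ are unions of blocks. Images and preimages of blocks under members of $\mathcal H$ are unions of blocks. So $S$ is closed under composition, union and intersection.

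In both cases Lemma 4 gives the required algebra $\widetilde S$.

*Antidomain.* Now suppose $A\in\tau$ and $+\notin\tau$. Replace each sum $r+s$ in the system by a new unknown $t$, subject to
$$t=\alpha\beta,\qquad r=\alpha A(c)\beta,\qquad s=\alpha A(A(c))\beta,$$
where $\alpha,\beta,c$ are also new. These equations force $t=r\cup s$, since $A(c)\cup A(A(c))=1'$. This proves soundness.

For realisation, regard the $2\times2$ matrices over $\widetilde S$ as relations on two copies of its base. They form a $\tau$-algebra: each entry is empty or total and surjective, so $D,R,A$ give diagonal matrices with entries $\emptyset$ or $1'$. Place the previous witnesses in the upper left corner, and use
$$\alpha=\begin{pmatrix}1'&1'\\0&0\end{pmatrix},\qquad\beta=\begin{pmatrix}r&0\\s&0\end{pmatrix},\qquad c=\begin{pmatrix}0&0\\0&1'\end{pmatrix}.$$
These satisfy the new equations. ∎

### 3.2 Converse

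Define two formulas in composition and converse:
$$\operatorname{Inc}(r,s):\quad\exists\alpha,\beta,\gamma\ \ (r=\alpha\beta,\ \ \gamma\beta=\beta,\ \ s=\alpha\gamma\gamma^\smile\beta),$$
$$\operatorname{Meet}(p,q,r):\quad\exists c\ \ (c=cc^\smile,\ \ cp=p,\ \ cq=rq).$$

For relations, $\operatorname{Inc}(r,s)$ implies $r\subseteq s$. Indeed, $\operatorname{dom}\beta\subseteq\operatorname{dom}\gamma$, and $\gamma\gamma^\smile$ is reflexive on $\operatorname{dom}\gamma$.

Similarly, $\operatorname{Meet}(p,q,r)$ implies $\operatorname{dom}p\cap\operatorname{dom}q\subseteq\operatorname{dom}r$. Indeed, $c$ is reflexive on $\operatorname{dom}p$, so a point of the intersection lies in $\operatorname{dom}(cq)=\operatorname{dom}(rq)$.

**Proposition 6.** *If $\{;,{}^\smile\}\subseteq\tau\subseteq\{;,{}^\smile,\le,0,1,1'\}$, then $\tau$ has a finitary encoding of groups.*

*Proof.* Take unknowns $u,z$ and $x_a$ for $a\in\Sigma$. Abbreviate $(x_dz)(x_dz)^\smile z$ by $n$. Impose:

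- **(V1)** $x_ax_b=x_cx_e$ for $(a,b,c)\in T$.
- **(V2)** $\operatorname{Meet}(x_a^\smile u,\,x_bu,\,u)$ for all $a,b$.
- **(V3)** $\operatorname{Inc}(z,u)$, $\ \operatorname{Inc}(z,x_ez)$ and $\operatorname{Meet}(x_ez,u,z)$.
- **(V4)** $\operatorname{Inc}(n,z)$ and $n\ne z$.

*Soundness.* Put $P=\operatorname{dom}u$, $Z=\operatorname{dom}z$ and $h_a=x_a\cap P^2$. By (V2), an $x_ax_b$-path with both ends in $P$ has its midpoint in $P$. Hence
$$h_ah_b=h_ch_e\qquad\text{for }(a,b,c)\in T.$$
The triples $(e,a,a)$ show that $h_e$ commutes with every $h_a$.

By (V3), $Z\subseteq P$ and $h_eZ=Z$. On the other hand, $h_dZ\ne Z$. Otherwise $Z\subseteq\operatorname{dom}(x_dz)$, so $z\subseteq n$, contrary to (V4).

On the semigroup generated by the $h_a$, put $r\sim s$ if $rh_e^i=sh_e^j$ for some $i,j\ge0$. This is a congruence because $h_e$ is central. Moreover $r\sim s$ implies $rZ=sZ$, so $h_d\not\sim h_e$. The classes of the $h_a$ therefore form a solution.

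*Realisation.* On $X$ take (2), $u=G\times G$ and $z=\{(\varepsilon,\varepsilon)\}$. Then (V1) follows from (1), and
$$x_a^\smile u=(G\cup\{o_1\})\times G,\qquad x_bu=(G\cup\{o_2\})\times G,$$
$$x_ez=\{\varepsilon,o_2\}\times\{\varepsilon\},\qquad n=\emptyset.$$
The formulas in (V2) are witnessed by $c=u\cup\{(o_1,o_1)\}$. The Meet formula in (V3) is witnessed by $c=z\cup\{(o_2,o_2)\}$.

Each Inc formula concerns rectangles $U\times V\subseteq U'\times V'$. Choose distinct points $t_0,t_1,t_2\in X$, and take
$$\alpha=(U\times\{t_0\})\cup(U'\times\{t_1\}),\qquad\beta=(\{t_0\}\times V)\cup(\{t_2\}\times V'),$$
$$\gamma=\{(t_0,t_0),(t_1,t_1),(t_2,t_1),(t_2,t_2)\}.$$
These are witnesses because $\gamma\gamma^\smile=\{t_0\}^2\cup\{t_1,t_2\}^2$.

It remains to prove finiteness. A product of at least three factors from $\{J,J^\smile\}$ contains $O^2$. If the factors are all equal, this follows from (1). Otherwise it holds because both relations are reflexive on $O$ and together contain $O^2$. Under either relation, every point has a successor and a predecessor in $O$. Hence every product of at least five factors $x_a$ or $x_a^\smile$ equals $X^2$, and these relations generate a finite monoid $H$.

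Each of the other witnesses is a union of at most four rectangles. Let $\mathcal U$ be the finite family of sets $Uh$, where $U$ is a side of one of these rectangles and $h\in H$. Take $H$ together with all unions of rectangles whose sides lie in $\mathcal U$. This set is closed under composition and converse, and contains $\emptyset$, $1'$, $X^2$ and all the witnesses. ∎

## 4. Domain, range and ordered monoids

**Proposition 7.** *Suppose that $\tau\subseteq\{;,\cdot,\le,0,1,1',D,R\}$ contains $D$, or $R$, or both $1'$ and $\le$, or both $1'$ and $\cdot$. Then $\tau$ has a finitary encoding of groups.*

### 4.1 The system and its soundness

Call a subrelation of the identity a *test*. In $\tau$, being a test is expressed by one of $r=D(r)$, $r=R(r)$, $r\le1'$ or $r\cdot1'=r$.

Let $\operatorname{Map}(f,\bar f)$ say that there are $m,p,q$ such that $m$ and $\bar ff$ are tests and
$$mf=f,\qquad\bar fm=\bar f,\qquad pq=f\bar f,\qquad pmq=m.$$
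For relations this forces $\bar f=f^\smile$. To see this, note that $m=pmq\subseteq pq=f\bar f$. Suppose $(x,y)\in f$ or $(y,x)\in\bar f$. Then $(x,x)\in m$, so some $z$ satisfies $(x,z)\in f$ and $(z,x)\in\bar f$. Since $\bar ff$ is a test, $z=y$.

Let $\operatorname{Conv}(x,y)$ say that
$$x=\bar f_1f_2,\qquad y=\bar f_2f_1$$
for some elements satisfying $\operatorname{Map}(f_1,\bar f_1)$ and $\operatorname{Map}(f_2,\bar f_2)$. This forces $y=x^\smile$. The formula is modelled on the tabulation of a relation by its two projections [6].

Give $\{1,2,3,4\}$ the two linear orders
$$1<2<3<4,\qquad2\prec1\prec4\prec3.$$
For $a\in\Sigma$, take unknowns $x_a^{ij}$ for $i<j$ and $y_a^{ij}$ for $i\prec j$. Impose:

- **(W1)** $x_a^{ij}x_b^{jk}=x_c^{ik}$ for $i<j<k$ and $(a,b,c)\in T$.
- **(W2)** $y_b^{jk}y_a^{ij}=y_c^{ik}$ for $i\prec j\prec k$ and $(a,b,c)\in T$.
- **(W3)** $\operatorname{Conv}(x_a^{ij},y_a^{ij})$ for $i\in\{1,2\}$, $j\in\{3,4\}$ and all $a$.
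- **(W4)** $x_d^{13}\ne x_e^{13}$.

Suppose that relations satisfy this system. Define $x_a^{21}=(y_a^{21})^\smile$ and $x_a^{43}=(y_a^{43})^\smile$. These need not belong to the algebra. By (W2) and (W3), the equations in (W1) now also hold for $i\prec j\prec k$. Put
$$\lambda_a=x_a^{12}x_e^{21},\qquad\rho_a=x_e^{34}x_a^{43},\qquad h_a=x_a^{13}.$$
Then
$$\lambda_ah_b=x_a^{12}x_b^{23}=h_c\quad\text{for }(a,b,c)\in T,\qquad h_e\rho_a=x_e^{14}x_a^{43}=h_a=\lambda_ah_e.\tag{4}$$

For a word $w$ over $\Sigma$, let $\lambda_w$ be the corresponding product. Put $w\equiv w'$ if $\lambda_wh_e=\lambda_{w'}h_e$. This is clearly a left congruence. It is a right congruence because $\lambda_{wa}h_e=\lambda_wh_e\rho_a$.

By (4), $ab\equiv c$ for $(a,b,c)\in T$, and by (W4), $d\not\equiv e$. So the quotient gives a solution. It is finite if the base is finite.

### 4.2 Realisation

Let $\Lambda=G\sqcup\{\bot,\top\}$ be the lattice in which $G$ is an antichain between $\bot$ and $\top$. Extend multiplication by making $\bot$ a zero and setting $\top k=k\top=\top$ for $k\ne\bot$. This multiplication is associative and distributes over arbitrary joins.

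The base is the disjoint union of the following finitely many *sorts*.

- For $1\le i\le4$, a copy $\Lambda_i$ of $\Lambda$. Its elements have one coordinate, of *type* $i$.
- For $i\in\{1,2\}$, $j\in\{3,4\}$ and $a\in\Sigma$, a copy $M_a^{ij}$ of $\{(u,v)\in\Lambda^2:ug_a\le v\}$. Its elements have two coordinates, of types $i$ and $j$.

Set
$$x_a^{ij}=\{(u,v)\in\Lambda_i\times\Lambda_j:ug_a\le v\},\qquad y_a^{ij}=\{(v,u)\in\Lambda_j\times\Lambda_i:ug_a\le v\}.$$
Conditions (W1), (W2) and (W4) are immediate. For (W3), let $f_1,f_2$ be the projections of $M_a^{ij}$ onto $\Lambda_i,\Lambda_j$. For either projection $f$, take $\bar f=f^\smile$, let $m$ be the identity on $M_a^{ij}$, and put $p=m\cup f$ and $q=m\cup\bar f$. Then $pq=m\cup f\bar f=f\bar f$ and $pmq=m$, as required.

We must place these relations in a finite algebra. Let $F_{ij}=\Gamma^\ell$ if $j$ is $\ell\ge0$ steps above $i$ in the order $<$, and let $F_{ij}=\emptyset$ if $j<i$. Here $\Gamma^0=\{\varepsilon\}$. Define $B_{ij}$ in the same way from $\prec$. Then
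$$F_{ij}F_{jk}\subseteq F_{ik},\qquad B_{ij}B_{jk}\subseteq B_{ik},\qquad\Gamma\subseteq F_{ij}\cap B_{ij}\ \text{ for }i\in\{1,2\},\ j\in\{3,4\}.\tag{5}$$

A relation from a sort $U$ to a sort $V$ is *admissible* if it consists of all $(\mathbf u,\mathbf v)\in U\times V$ satisfying some conjunction of conditions of the following forms. Here $u$ is a coordinate of $\mathbf u$ of type $i$, and $v$ is a coordinate of $\mathbf v$ of type $j$.

- **(F)** $ug\le v$, with $g\in F_{ij}$.
- **(B)** $vg\le u$, with $g\in B_{ji}$.
- **(Z)** $z\top\le z'$, where $z,z'$ are any coordinates of $\mathbf u$ or $\mathbf v$, possibly the same one.

The number of admissible relations is bounded in terms of $|\Sigma|$.

**Lemma 8.** *If $r$ from $U$ to $V$ and $s$ from $V$ to $W$ are admissible, so is $rs$.*

*Proof.* Form a directed graph whose vertices are the coordinate variables of $\mathbf u\in U$, $\mathbf v\in V$ and $\mathbf w\in W$. Draw an edge $z\to z'$ labelled $k$ for each condition $zk\le z'$ defining $r$ or $s$, and for the defining inequality of $V$ if it has one. Call the coordinates of $\mathbf v$ *inner* and the others *outer*. The label of a path is the product of its edge labels.

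Given values of the outer variables, suitable inner values exist exactly when
$$zk\le z'\tag{6}$$
holds for every path, with label $k$, from an outer vertex $z$ to an outer vertex $z'$ through inner vertices only. Necessity follows from monotonicity. For sufficiency, give each inner vertex the join of the values $zk$ over all paths reaching it from an outer vertex $z$ through inner vertices. By distributivity and (6), this satisfies every edge.

It remains to show that, on $U\times W$, each condition (6) is redundant or equivalent to an allowed one. If $k=\top$, it has form (Z). Otherwise every edge of the path has its label in $G$. The only such edge between inner vertices is the defining edge of $V$. By (5), a path from $\mathbf u$ to $\mathbf w$ then gives a condition (F), and a path from $\mathbf w$ to $\mathbf u$ gives a condition (B).

Finally, suppose both ends belong to $\mathbf u$; the case of $\mathbf w$ is the same. No edge labelled in $G$ leads from a type in $\{3,4\}$ to a type in $\{1,2\}$. So either $z$ and $z'$ are the same variable, or they are the first and second coordinates of $\mathbf u$, in that order. In both cases some inequality $zg\le z'$ with $g\in G$ holds throughout $U$. Thus (6) is equivalent to $z(g\vee k)\le z'$. This is redundant if $k=g$, and has form (Z) otherwise. ∎

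The identity $1'_U$ on a sort and each rectangle $U\times V$ are admissible. So are the relations $x_a^{ij}$ and $y_a^{ij}$, the projections and their converses. Here equality of two coordinates of the same type is expressed by (F) and (B) with $g=\varepsilon$.

Admissible relations from $U$ to $V$ are closed under intersection. For such a relation $r$, Lemma 8 shows that
$$D(r)=1'_U\cap r(V\times U)\qquad\text{and}\qquad R(r)=1'_V\cap(V\times U)r$$
are admissible. The unions of admissible relations therefore form a $\tau$-algebra of bounded size containing all the witnesses. Its base is finite if $G$ is. This proves Proposition 7. ∎

### 4.3 Proof of Theorem 2

Redefine $\operatorname{Map}(f,\bar f)$ to mean
$$R(\bar f)=D(f),\qquad\bar ff=D(\bar f).$$
This again forces $\bar f=f^\smile$. If $(x,y)\in f$, then $(z,x)\in\bar f$ for some $z$, and $z=y$ because $\bar ff$ is a test. The other inclusion is symmetric.

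Now accompany every product $rs$ in the system by the equation $R(r)=D(s)$. This equation implies $r\circledast s=rs$. So the system is sound for either composition.

For realisation, take $\emptyset$ together with those admissible relations, from any sort $U$ to any sort $V$, that have domain $U$ and range $V$. They include all the witnesses now needed. By Lemma 8 they form a finite category with a zero adjoined, closed under $D$ and $R$. On it, ordinary and demonic composition coincide. Apply the proof of Lemma 3, listing only categories with a zero adjoined. The FRP fails because representability is undecidable. ∎

## 5. Converse with complement or intersection

**Proposition 9.** *Representability is undecidable for every $\tau\supseteq\{;,-,{}^\smile\}$.*

*Proof.* By [8], representability of finite relation algebras is undecidable. A finite relation algebra splits effectively into simple factors, so this remains true for simple ones. A simple representable relation algebra has a representation in which $1$ is universal.

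Let $\mathcal A$ be finite and simple, and let $\mathcal M$ be the relation algebra of $3\times3$ matrices over $\mathcal A$, with matrix units $E_{ij}$ for $0\le i,j\le2$. If $\mathcal A$ is representable, then $\mathcal M$ is representable for all of $\Omega$, on three copies of the base.

Conversely, let $\theta$ be a $\{;,-,{}^\smile\}$-representation of $\mathcal M$. Identify $a\in\mathcal A$ with $aE_{00}$. If $a\le b$ in $\mathcal A$, then $\operatorname{Inc}(a,b)$ is witnessed by
$$\alpha=aE_{00}+bE_{01},\qquad\beta=E_{00}+E_{20},\qquad\gamma=E_{00}+E_{11}+E_{21}+E_{22}.$$
So $\theta$ is monotone on $\mathcal A$.

Put $c=E_{00}$ and $c'=E_{11}+E_{22}$. Since $-(c1)=c'1$, the domains of $\theta(c)$ and $\theta(c')$ cover the base. Both relations are symmetric and transitive, so their union contains the identity. For $a,b\in\mathcal A$, put $p=E_{00}+E_{01}$ and $q=aE_{00}+bE_{10}$. Then
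$$\theta(a+b)=\theta(pq)\subseteq\theta(pcq)\cup\theta(pc'q)=\theta(a)\cup\theta(b).$$
Thus $\theta$ preserves joins on $\mathcal A$.

Let $Y_0=\operatorname{dom}\theta(c)$. Since $a=cac$, each $\theta(a)$ is a union of products of $\theta(c)$-classes. The complement of $a$ within $\mathcal A$ is $c(-a)c$, so it is sent to $Y_0^2\setminus\theta(a)$. Passing to $Y_0/\theta(c)$ gives a relation algebra representation of $\mathcal A$. ∎

We also need the Hirsch–Jackson theorem in our conventions.

**Proposition 10** (essentially [9]). *Representability is undecidable if*
$$\{;,\cdot,{}^\smile\}\subseteq\tau\subseteq\{;,\cdot,{}^\smile,\le,0,1,1',D,R\}.$$

*Proof.* Representability is undecidable for each subsignature of $\{;,+,\cdot,-,{}^\smile,0,1,1'\}$ containing $\{;,\cdot,{}^\smile\}$ ([9]; see [10, §1]). Apply this to $\tau_0=(\tau\cup\{1'\})\setminus\{\le,D,R\}$.

That result allows the top element to be any equivalence relation. By restricting to its classes, a finite structure is representable in that sense exactly when its quotients that are representable in our sense separate its elements. So the problem for $\tau_0$ is undecidable in our sense too.

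Given a finite $\tau_0$-structure, we may assume that $1'$ is a self-converse identity element. Define $\le$ from $\cdot$, and put $D(a)=1'\cdot(aa^\smile)$ and $R(a)=1'\cdot(a^\smile a)$. A $\tau_0$-representation is then a $\tau$-representation. In a $\tau$-representation, the image of $1'$ is symmetric and transitive, and passing to its classes gives a $\tau_0$-representation. ∎

## 6. Finite representations

The positive results are essentially known. We give proofs that cover all combinations of the constants, with $1$ universal. They adapt the constructions of Zaretskii [21] and of Hirsch, Mikulás and Egrot [4, 12].

**Proposition 11.** *Every signature in (a), (b) or (c) has the FRP.*

*Proof.* Let $S$ be a finite $\tau$-algebra of relations on an infinite set $X$. Adjoin $1'$ and $\emptyset$, and then all rectangles $rX^2s=\operatorname{dom}r\times\operatorname{ran}s$. The result is a finite monoid, closed under converse, $D$ and $R$ in case (c). It suffices to represent this enlarged $S$.

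**(a)** Choose a finite set $X_0\subseteq X$ such that $r\setminus s$ meets $X_0^2$ whenever $r,s\in S$ and $r\not\subseteq s$. Let $Y$ be the finite set of pairs $(U,V)=(xr,sy)$ with $x,y\in X_0$, $r,s\in S$ and $U\cap V\ne\emptyset$. Define
$$\theta(r)=\{((U,V),(U',V'))\in Y^2:U'\subseteq Ur,\ V\subseteq rV'\}.$$

This map is monotone, preserves $0$ and $1$, and satisfies $\theta(r)\theta(s)\subseteq\theta(rs)$. If $((U,V),(U',V'))\in\theta(rs)$, then $U$ meets $rsV'$. So $(Ur,sV')$ belongs to $Y$, and it is an intermediate point. Hence $\theta$ preserves composition.

If $(x,y)\in(r\setminus s)\cap X_0^2$, then
$$((\{x\},ry),(xr,\{y\}))\in\theta(r)\setminus\theta(s).\tag{7}$$
So $\theta$ is an order embedding.

**(b)** The units of $S$ are permutations of $X$. For a unit $r$, let $\theta'(r)$ be the permutation $(U,V)\mapsto(Ur,Vr)$ of $Y$. For a nonunit $r$, put $\theta'(r)=\theta(r)$.

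If $r$ is a unit, then $\theta'(r)\theta(s)=\theta(rs)$ and $\theta(s)\theta'(r)=\theta(sr)$. The nonunits of a finite monoid form an ideal, so $\theta'$ is a monoid homomorphism. It preserves $0$ and $1$, which are nonunits. It is injective because $\theta'(s)\subseteq\theta(s)$ and the pair in (7) lies in $\theta'(r)$.

**(c)** For nonempty tests $e,f\in S$, write $t:e\to f$ if $t\in S$, $D(t)=e$ and $R(t)=f$. A *point* is a pair $(e,U)$ such that:

- $e$ is a nonempty test in $S$, and $U\subseteq\{s\in S:R(s)=e\}$;
- $U$ contains every rectangle in $S$ with range $e$;
- if $s\in U$ and $s\subseteq s'\in S$, with the same domain and range, then $s'\in U$.

There are finitely many points. Let $\theta(r)$ relate $(e,U)$ to $(f,V)$ if there is $t:e\to f$ with
$$t\subseteq r,\qquad Ut\subseteq V,\qquad Vt^\smile\subseteq U,$$
where now $Ut=\{st:s\in U\}$. If any such $t$ exists, then $t=erf$ works. The map $\theta$ is monotone, preserves converse, $0$, $1$ and $1'$, and satisfies $\theta(r)\theta(s)\subseteq\theta(rs)$.

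Suppose that $\theta(rs)$ relates $(e,U)$ to $(g,W)$. Put $f=R(er)D(sg)$, $r_0=erf$ and $s_0=fsg$. Then $r_0:e\to f$, $s_0:f\to g$ and $r_0s_0=ersg$. Let $(f,V)$ be the least point with $V\supseteq Ur_0\cup Ws_0^\smile$.

We have $Vr_0^\smile\subseteq U$. Indeed, for $u\in U$ the relation $ur_0r_0^\smile$ contains $u$ and has the same domain and range, while $Ws_0^\smile r_0^\smile\subseteq U$ by hypothesis. Symmetrically, $Vs_0\subseteq W$. So $(f,V)$ is an intermediate point, and $\theta$ preserves composition.

The relation $D(r)$ is the unique test $e$ with $er=r$ and $e\subseteq rr^\smile$. Hence $\theta$ preserves $D$, and likewise $R$.

Finally, let $r:e\to f$, and take the least points $(e,U)$ and $(f,V)$ with $e\in U$ and $r\in V$. They are related by $\theta(r)$. If they are related by $\theta(s)$, then $esf:e\to f$ belongs to $V$. It therefore contains $r$ or is the rectangle $eX^2f$. Either way $r\subseteq s$. Thus $\theta$ is an order embedding. ∎

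## 7. Proof of Theorem 1

Let $\tau$ lie outside (a)–(d). One of the following cases applies.

- If $-\in\tau$, use Proposition 9 when ${}^\smile\in\tau$. Otherwise use [10, Corollary 1.2], which gives undecidability for every signature containing $\{;,-\}$ and definable from $\{;,+,-,0,1,1'\}$.
- If $-\notin\tau$ and $\tau$ contains $+$ or $A$, use Proposition 5.
- If $\tau$ contains converse but none of $-,+,A$, use Proposition 10 when $\cdot\in\tau$. Otherwise $D,R\notin\tau$, since $\tau$ is not in (c), and Proposition 6 applies.
- If $\tau$ contains none of $-,+,A,{}^\smile$, use Proposition 7. Indeed, if $D,R\notin\tau$, then exclusion from (a) and (d) gives $1'\in\tau$, and exclusion from (b) shows that $\tau$ contains $\le$ or $\cdot$.

This proves part 1.

The FRP holds in (a)–(c) by Proposition 11. It fails in (d) by [14, 15], and it fails elsewhere by part 1. This proves part 2.

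In (a)–(c), finite representability coincides with representability and is decidable. Every other signature without $\cdot$ or $-$ has a finitary encoding by Proposition 5, 6 or 7. Lemma 3 gives part 3. ∎
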